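\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4}
\def\bbbc{{\mathbb C}}
\def\bbbq{{\mathbb Q}}
\def\bbbr{{\mathbb R}}
\def\bbbp{{\mathbb P}}
\def\bbbz{{\mathbb Z}}
\def\cR{{\mathcal R}}
\def\cH{{\mathcal H}}
\def\ct{{\rm ct}}
\def\one{{\mathbf 1}}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{remark}[subsection]{Remark}

\title{Constant terms of algebraic and hypergeometric type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let $P,Q$ be Laurent polynomials with complex coefficients, in any number of variables,
and write $\ct$ for the coefficient of the trivial monomial. A sequence of the form
$$A(n)=\ct(P^nQ),\qquad n=0,1,2,\ldots,$$
is called a {\it constant term}. We attach to any sequence $A$ the series
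$f_A(y)=\sum_{n\ge0}A(n)y^{-n-1}$.

Many quotients of $\Gamma$-values arise in this way. For positive integers $a,b$ we have
\begin{equation}\label{binomial}
\frac{((a+b)n)!}{(an)!\,(bn)!}=\ct\left(\frac{(1+x)^{a+b}}{x^b}\right)^n,
\end{equation}
and Euler's beta integral gives
\begin{equation}\label{catalan}
\frac{(2an)!\,(2bn)!}{(an)!\,(bn)!\,((a+b)n)!}=
\ct\left((-1)^a\frac{(1-x)^{2a}(1+x)^{2b}}{x^{a+b}}\right)^n.
\end{equation}
With more variables one obtains multinomial coefficients, Ap\'ery's numbers and the period
sequences of mirror symmetry.

Zagier \cite{Za} asked which sequences are constant terms. The only general classification
known to us is that of Bostan, Straub and Yurkevich \cite{BSY}, who work over $\bbbq$. They
settle the case that $f_A$ is rational, and they show that $(1/m)_n(1-1/m)_n/n!^2$ with
$m\ge2$ is a constant term only for $m=2,3,4,6$. Their tool is the congruence
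$A(pn+k)\equiv A(k)\,\ct(P^n)\pmod p$, valid for fixed $n,k$ and large primes $p$.
It cannot exclude an integral ratio of factorials, since these ratios satisfy
$A(pn+k)\equiv A(k)A(n)$. A test case, which goes back to these authors, is
\begin{equation}\label{test}
\frac{(8n)!\,n!}{(4n)!\,(3n)!\,(2n)!}=1,\ 140,\ 60060,\ \ldots
\end{equation}
Its generating series is algebraic, and therefore a diagonal of a rational function.
Another such sequence is Chebyshev's $(30n)!\,n!/((15n)!\,(10n)!\,(6n)!)$.

In this paper we answer Zagier's question for all algebraic series. Theorem \ref{algebraic}
gives a necessary and sufficient condition which can be read off from the Galois group and the
Puiseux expansions of $f_A$. In Theorem \ref{factorial} we show that a hypergeometric constant
term is always a ratio of factorials, up to a rational and an exponential factor.
Corollary \ref{heightone} then says that (\ref{binomial}) and (\ref{catalan}) are the
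{\it only} constant terms among the balanced ratios with one more factorial below than above.
In particular (\ref{test}) and Chebyshev's sequence are not constant terms, nor even finite
sums of constant terms.

Our starting point is the work of Beukers and Forsg\r{a}rd \cite{BF}, which builds on
that of Ebisu and Iwasaki. They consider Euler integrals of $g(x)^t$, where $g$ is a rational
function with at most four zeros and poles. Such an integral is a $\Gamma$-product when its
recurrence in $t$ drops to first order in twisted cohomology, and they show that this forces the
critical values of $g$ to coincide. So $g$ is a Belyi map. We carry this idea over to
$\ct(P^n)$, for $P$ of any degree in one variable. The Belyi maps which result are determined in
Theorem \ref{belyi}.

To use this we must rule out representations in many variables. That is the purpose of
Theorem \ref{main}. After an elementary reduction, the number of variables of $P$ turns out to
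be determined by the sequence: it is one more than the highest power of $\log y$ in the
analytic continuations of $f_A$ at infinity. No non-degeneracy condition on $P$ is needed.

Several ingredients have a history. The study of the pencil $P=y$ on a compactification of
the torus follows Duistermaat and van der Kallen \cite{DK}. The irreducibility statement in
Proposition \ref{irreducible} is noted in \cite{CCGGK}, and for non-degenerate $P$ the Jordan
block found there is familiar in mirror symmetry. Harder and Kramer-Miller \cite{HK} use
powers of logarithms to bound the number of variables of a diagonal from below. What we need
is the opposite inequality, for every representation of a constant term. The permutation
module of Section \ref{algebraicsection} is the one used for the Laurent polynomial moment
problem, see \cite{PPZ}.

We do not answer Zagier's question for transcendental series. In particular we do not decide
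which ratios with two or more extra factorials in the denominator are constant terms.
The last section contains a selection of examples.

\section{Centred polynomials}
Take $P=(1+x_1)^2/x_1+x_2$ and $Q=1/x_2$. Then $\ct(P^nQ)=n\binom{2n-2}{n-1}$. The variable $x_2$
serves only to differentiate the generating series of $\binom{2n}{n}$. We first remove all
variables of this kind.

A Laurent polynomial in $d$ variables is {\it centred} if the origin is an interior point of
its Newton polytope in $\bbbr^d$. For $d=0$ every constant is centred. We say that $A$
{\it belongs to} $P$ if there are Laurent polynomials $Q_0,\ldots,Q_J$ in the same variables with
\begin{equation}\label{belongs}
A(n)=\sum_{j=0}^{\min(J,n)}\binom nj\ct(P^{n-j}Q_j)\quad\text{for all }n\ge0.
\end{equation}
If $f_{P,Q}$ denotes the series attached to $\ct(P^nQ)$, this means that
$$f_A=\sum_j\frac{(-1)^j}{j!}\,\partial_y^jf_{P,Q_j}.$$
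We abbreviate $f_{P,1}$ to $f_P$. When $d=0$, the function $f_A$ is rational and has at most one pole.

\begin{lemma}\label{centred}
A sequence is a constant term if and only if it belongs to a centred Laurent polynomial.
\end{lemma}

\begin{proof}
With one new variable $x_0$, the sum (\ref{belongs}) equals $\ct\big((P+x_0)^n\sum_jx_0^{-j}Q_j\big)$.

Conversely, suppose that $A$ belongs to a polynomial $P$ in $k$ variables which is not centred.
Some non-zero integral linear form is non-negative on the Newton polytope. After a monomial change
of variables we have $P=P_0+P_1$, where $P_0$ is free of $x_k$ and $P_1$ involves only positive powers of
$x_k$. Then
$$\binom nj\ct(P^{n-j}Q_j)=\sum_i\binom{i+j}{j}\binom{n}{i+j}\ct\big(P_0^{n-i-j}P_1^iQ_j\big).$$
Here $P_1^iQ_j$ may be replaced by its coefficient of $x_k^0$, which vanishes for large $i$.
So $A$ belongs to $P_0$, and we conclude by induction on $k$.
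\end{proof}

\section{Periods}
Let $P$ be centred, in $d\ge1$ variables. Put $T=(\bbbc^\times)^d$ and
$$\Omega=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_d}{x_d},\qquad \omega=\frac{\Omega}{dP},\qquad
X_y=\{x\in T:P(x)=y\}.$$
Choose a smooth projective compactification $Z$ of $T$, with simple normal crossings boundary, on which $P$
extends to a morphism to $\bbbp^1$. Its fibres are denoted by $Z_y$. Outside a finite set of values the
pairs $(Z_y,X_y)$ are smooth and form a locally trivial fibration. Let $U\subset\bbbc$ be the complement
of such a set. We may shrink $U$, so that one $U$ serves for finitely many polynomials at once.

Fix a large $y_0\in U$. Let $s\in\pi_1(U,y_0)$ be the class of a large circle and let
$\cR=\bbbc[\pi_1(U,y_0)]$. This ring acts on $H_{d-1}(X_{y_0},\bbbc)$ by monodromy, and on
germs at $y_0$ by analytic continuation. For $\sigma\in H_{d-1}(X_{y_0},\bbbc)$ and $A$ given by
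(\ref{belongs}) define the germs
$$I_Q(\sigma)=\int_{\sigma_y}Q\,\omega,\qquad
I_A(\sigma)=\sum_j\frac{(-1)^j}{j!}\,\partial_y^jI_{Q_j}(\sigma).$$
These maps are $\cR$-linear.

We use two general results. The {\it monodromy theorem} \cite[\S14]{Ka} says that the Gauss--Manin
connections on $H^{d-1}(X_y)$ and $H^{d-1}(Z_y)$ have regular singularities, that the eigenvalues of
each local monodromy are roots of unity, and that its Jordan blocks have size at most $d$.
{\it Deligne's semisimplicity theorem} \cite[1.12--1.13]{De} says that a polarized variation of Hodge
structure on $U$ is, over $\bbbc$, an orthogonal direct sum of complex subvariations with
irreducible monodromy.

\begin{lemma}\label{volume}
The form $\omega$ is holomorphic on $Z_y$ for $y\in U$. Let $\mu$ be the measure $|\Omega|^2$ on $T$.
For large $R$ the volume $\mu(|P|\le R)$ lies between two positive multiples of $(\log R)^d$.
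\end{lemma}

\begin{proof}
Let $E$ be a component of the boundary. After a monomial change of variables, $x_2,\ldots,x_d$ have
order $0$ along $E$ and $x_1$ has order $e\ge0$. Then $\Omega$ has at most a simple pole along $E$, with
residue $\pm e\,d\log x_2\wedge\cdots\wedge d\log x_d$. Suppose that this residue is non-zero. Then $e>0$, and
$x_2,\ldots,x_d$ are algebraically independent on $E$. Hence the order of $P$ along $E$ is $e$ times the
lowest exponent of $x_1$ in $P$, which is negative because $P$ is centred. So all poles of $\Omega$ are
simple and lie in $Z_\infty$. This proves the first statement.

Near a point of $Z_\infty$ there are coordinates $u_j$ in which $1/P$ is a unit times $u_1^{m_1}\cdots u_k^{m_k}$,
with $m_j\ge1$ and $k\le d$, and in which $u_1\cdots u_k\Omega$ is holomorphic. The inequality $|P|\le R$ forces
$|u_j|\gg1/R$ for $j\le k$. The upper bound follows by compactness of $Z$. For the lower bound consider
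$$B_\ell=\{x\in T:|\log|x_j||\le\ell\text{ for all }j\}.$$
Its volume is proportional to $\ell^d$, and $|P|\le e^{C\ell}$ on $B_\ell$ for some $C$ and all $\ell\ge1$.
\end{proof}

\begin{lemma}\label{invariant}
\begin{enumerate}
\item If $s\sigma=\sigma$, then there is $c\in\bbbc$ such that $I_A(\sigma)-cf_A$ is an entire function for every
$A$ belonging to $P$.
\item There is an $s$-invariant class $\delta$, proportional to an integral class, such that
$I_A(\delta)-f_A$ is a polynomial for every such $A$. Moreover $I_1(\delta)=f_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $I_Q$. For large $R$ the set $T_R=\{x\in T:|P(x)|>R\}$ is fibred over $|y|>R$. The fibre is affine
of dimension $d-1$, so $H_d(X_y)=0$. The Wang sequence therefore identifies $H_d(T_R)$ with the
$s$-invariant part of $H_{d-1}(X_{y_0})$. If $\tilde\sigma$ corresponds to $\sigma$, then
$$\oint y^nI_Q(\sigma)\,dy=\int_{\tilde\sigma}P^nQ\,\Omega\qquad(n\in\bbbz).$$
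For $n\ge0$ the last integrand is regular on $T$. Since $H_d(T)$ is spanned by the compact torus,
the integral equals $2\pi i\,c\,\ct(P^nQ)$ with $c$ depending only on $\sigma$. So the negative powers in the
Laurent series of $I_Q(\sigma)$ add up to $cf_{P,Q}$. This proves (1).

Choose $u\in\bbbr^d$ such that the maximum of $m\mapsto u\cdot m$ on the Newton polytope is attained at a single vertex $v$.
Then $u\cdot v>0$. For large $\ell$ the vertex term dominates $P$ on the torus $|x_j|=e^{\ell u_j}$, and this torus lies in $T_R$.
It is homologous in $T$ to the compact torus, so a multiple of it gives a class $\delta$ with $c=1$.
On this torus $P^{-k}$ expands into monomials $x^m$ with $u\cdot m\le-k\,u\cdot v$.
Hence the integral of $P^{-k}Q\,\Omega$ vanishes for large $k$, and for all $k\ge1$ when $Q=1$.
\end{proof}

\begin{proposition}\label{irreducible}
The module $V_P:=\cR f_P$ is irreducible, and it is not the trivial module. On $V_P$ the element $s$ has a Jordan block
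of size $d$ with eigenvalue $1$.
\end{proposition}

\begin{proof}
By Lemma \ref{volume}, $\omega$ is a section of the polarized variation formed by the primitive part of
$H^{d-1}(Z_y)$. Let $\langle\ ,\ \rangle$ be the flat hermitian form, normalized so that
$\langle\eta,\eta\rangle=\int_{Z_y}|\eta|^2$ for holomorphic forms $\eta$ of top degree.
Split $\omega=\sum\omega_i$ according to the semisimplicity theorem. Each $\omega_i$ is a holomorphic family of
holomorphic top forms, and $\langle\omega_i,\omega_i\rangle\le\langle\omega,\omega\rangle$.
Write $\omega_i=g_i\omega$, with $g_i$ holomorphic on the part of $T$ above $U$. By Fubini's theorem,
$$\int_{|P|\le R}|g_i|^2\,d\mu\le\mu(|P|\le R)=O\big((\log R)^d\big).$$
So $g_i$ is locally square integrable and extends holomorphically to $T$. Its square integral over
$B_\ell$ is $O(\ell^d)$. By Parseval's formula, a non-constant term in the Laurent series of $g_i$ would make this
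integral grow exponentially. Hence every $g_i$ is constant, and so $\omega$ lies in a single irreducible summand $H$.

The periods of $\omega$ form a quotient of the dual module $H^*$, and they include $I_1(\delta)=f_P\ne0$.
Therefore $V_P\cong H^*$ is irreducible. If it were trivial, then $f_P$ would be single-valued on $U$ and
$|f_P|^2$ would be proportional to $\langle\omega,\omega\rangle$, which is locally integrable on $\bbbc$. Then $f_P$ would be
entire. This is impossible, as $f_P$ tends to $0$ at infinity.

View $\omega$ as a multivalued function with values in $H$. Write the unipotent part of its monodromy along $s$ as
$e^{2\pi iN}$, with $N$ nilpotent. It preserves $\langle\ ,\ \rangle$, so $N$ is self-adjoint. By the monodromy theorem
there is a convergent expansion
$$\omega=y^N\sum_\nu y^{-\nu}\xi_\nu$$
for large $y$. The $\nu$ are rational, bounded below and have a common denominator, and $\xi_\nu$ lies in the generalized
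eigenspace for $e^{-2\pi i\nu}$. The mean of $\langle\omega,\omega\rangle$ over the circle $|y|=\varrho$ is
$$\sum_\nu\varrho^{-2\nu}p_\nu(\log\varrho),\qquad p_\nu(\log\varrho)=\langle\varrho^{2N}\xi_\nu,\xi_\nu\rangle.$$
Its integral against $\varrho\,d\varrho$ up to $R$ grows like $(\log R)^d$, by Lemma \ref{volume}. So the first non-zero polynomial $p_\nu$
must be $p_1$, and its degree must be $d-1$. Thus $N^{d-1}\xi_1\ne0$. Larger blocks are excluded by the monodromy theorem.
\end{proof}

Now put
$$\Pi=(s-1)^{d-1}\prod_\zeta(s-\zeta)^d\in\cR,$$
where $\zeta$ runs over a finite set of roots of unity $\ne1$. We take this set to contain all eigenvalues $\ne1$ of $s$ on the
homology groups under consideration. Then $(s-1)\Pi$ annihilates $H_{d-1}(X_{y_0},\bbbc)$, while $\Pi V_P\ne0$.

\begin{lemma}\label{transfer}
There is a non-zero linear form $c_P$ on $\cR$ with the following property. For all $\rho\in\cR$ we have
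$\Pi\rho f_P=c_P(\rho)f_P$, and $\Pi\rho f_A-c_P(\rho)f_A$ is entire for every $A$ belonging to $P$.
\end{lemma}

\begin{proof}
The class $\Pi\rho\delta$ is $s$-invariant. Let $c_P(\rho)$ be its constant from Lemma \ref{invariant}.
Since $I_A(\Pi\rho\delta)$ differs from $\Pi\rho f_A$ by a polynomial, the second assertion holds.
The entire function $\Pi\rho f_P-c_P(\rho)f_P$ lies in $V_P$, which has no non-zero element invariant under $\pi_1$. So it is zero.
Finally $c_P\ne0$, because $\Pi\cR f_P\ne0$.
\end{proof}

We come to the central result.

\begin{theorem}\label{main}
Let $A=A_1+\cdots+A_k$, where $A_i$ belongs to a centred polynomial $P_i$ in $d_i$ variables. Suppose that
$d=\max d_i\ge1$, and that the $A_i$ with $d_i=d$ do not add up to zero. Then $V_{P_i}$ is a composition factor of
$\cR f_A$ for some $i$ with $d_i=d$. The largest Jordan block of $s$ on $\cR f_A$ has size exactly $d$.
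\end{theorem}

\begin{remark}\label{drop}
By discarding groups of terms which cancel, any finite sum of constant terms with $f_A$ not rational can be brought into this form.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Each $f_{A_i}$ is a period plus a rational function. So $\cR f_A$ has finite dimension, and by the monodromy
theorem the Jordan blocks of $s$ on it have size at most $d$. In view of Proposition \ref{irreducible} only the
first assertion remains.

Suppose it is false. Let $S=\{i:d_i=d\}$, and let $J$ be the annihilator of $\cR f_A\oplus\bbbc$, where $\bbbc$ is the
trivial module. The simple modules of $\cR/J$ are the composition factors of this sum. So $J$ is not contained in the annihilator
of $V_{P_i}$ for any $i\in S$, and these annihilators are maximal ideals. By the Chinese remainder theorem some $e\in J$
acts as the identity on all $V_{P_i}$ with $i\in S$.

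Choose $\rho_0\in\cR$ with $c_{P_i}(\rho_0)\ne0$ for all $i\in S$. Choose a polynomial $\varphi$ which vanishes at $0$
and takes the value $1$ at each of these numbers. Then $\varphi(\Pi\rho_0)$ has the form $\Pi\rho$, and it fixes $f_{P_i}$ for $i\in S$.
Hence $c_{P_i}(\rho e)=1$ for $i\in S$.

Apply $\Pi\rho e$ to $f_A=\sum f_{A_i}$. The left hand side becomes zero. The terms with $d_i<d$ also become zero, since $e$ annihilates rational
functions and $\Pi$ annihilates the periods of a polynomial in fewer than $d$ variables. Lemma \ref{transfer} now shows that
$\sum_{i\in S}f_{A_i}$ is entire. It vanishes at infinity, so it is zero. This contradicts our assumption.
\end{proof}

\begin{corollary}\label{variables}
Let $A\ne0$ belong to a centred polynomial in $d$ variables. Then $d$ depends only on $A$. The function $f_A$ is
rational if and only if $d=0$, and it is algebraic if and only if $d\le1$.
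\end{corollary}

\begin{proof}
For $d\ge1$ the module $\cR f_A$ has a non-trivial composition factor, and $d$ is the size of the largest Jordan block of $s$.
For $d\ge2$ the monodromy is therefore infinite. For $d=1$ the fibres $X_y$ are finite, so all periods are algebraic.
\end{proof}

\begin{proposition}\label{rational}
The characteristic polynomial of any element of $\pi_1(U,y_0)$ on $V_P$ has rational coefficients.
\end{proposition}

\begin{proof}
Let $V'$ be the conjugate of $V_P$ under an automorphism of $\bbbc$. We show that $V'\cong V_P$. The module $\cR\delta$ is defined
over $\bbbq$ and maps onto $V_P$, so it also maps onto $V'$. The image $\delta'$ of $\delta$ generates $V'$.

Suppose that $V'\not\cong V_P$. Choose $e\in\cR$ acting as $1$ on $V_P$ and as $0$ on $V'$, and choose $\rho$ with $c_P(\rho)=1$.
Then $\sigma=\delta-\Pi\rho e\delta$ has $I_Q(\sigma)$ entire for all $Q$. The forms $Q\omega$ span
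$H^{d-1}(X_{y_0})$, because $X_{y_0}$ is affine. Hence $\sigma$ is invariant under all of $\pi_1$. Its image in $V'$ is $\delta'$, so
$V'$ is trivial. This contradicts Proposition \ref{irreducible}.
\end{proof}

\section{Algebraic series}\label{algebraicsection}
Let $P$ be centred in one variable, and let $O$ be the set of roots of $P(x)=y_0$. Then $H_0(X_{y_0},\bbbc)$ is the
permutation module $\bbbc^O$, and $I_Q$ sends a root $x$ to $Q(x)/(xP'(x))$. The permutation $s$ has two cycles $O_+$ and
$O_-$, which consist of the roots near $\infty$ and near $0$. We may take for $\delta$ the indicator function $\one_{O_+}$.

The images of $O_+$ under $\pi_1$ will be called {\it blocks}. Let $M\subset\bbbc^O$ be spanned by $\one_O$ and the indicator functions
of the blocks. We call $P$ {\it reduced} if any two points of $O$ are separated by a block.

\begin{lemma}\label{reduced}
We have $M\cong\bbbc\oplus V_P$. There is a reduced $\bar P$ with $P(x)=\bar P(x^k)$ for some $k\ge1$, and $f_{\bar P}=f_P$.
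If $P$ is reduced, then a loop which acts trivially on $V_P$ acts trivially on $O$.
\end{lemma}

\begin{proof}
The module $\bbbc^O$ is semisimple and contains the trivial module once. Its $s$-invariant part has dimension $2$. So exactly one other
irreducible summand has a non-zero $s$-invariant vector, and $M$ is the sum of these two. Since $I_1(M)\supset V_P$, the other summand is
isomorphic to $V_P$.

Identify two points of $O$ when no block separates them. This equivalence relation is invariant under $\pi_1$, so by L\"uroth's theorem it defines a
decomposition $P=\bar P\circ q$ into rational functions. As $O_+$ is a union of classes, $\bar P$ has two poles, which we place at $0$ and $\infty$.
Then $q$ has no zeros or poles in $\bbbc^\times$, and in a suitable coordinate $q=x^k$. By construction $\bar P$ is reduced, and clearly
$\ct(P^n)=\ct(\bar P^n)$. Finally, a loop acting trivially on $M$ fixes every block.
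\end{proof}

Suppose that $f_A$ is algebraic. Let $K$ be the field generated over $\bbbc(y)$ by its conjugates and let $G$ be the Galois group.
The $\bbbc$-span of the conjugates is $W=\cR f_A$. Write $W=W^G\oplus V$, where $V$ is the $G$-stable complement of the invariants.

\begin{theorem}\label{algebraic}
Let $f_A$ be algebraic and not rational. Then $A$ is a constant term if and only if the following three conditions hold.
\begin{enumerate}
\item The representation $V$ is irreducible.
\item No Puiseux expansion of a conjugate of $f_A$ at a point of $\bbbc$ has a term with a negative integer exponent.
\item There is a subgroup $G_0\subset G$ with $V^{G_0}\ne0$ whose fixed field has genus zero and has exactly two places above $y=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Only finitely many points and subgroups have to be examined. The Laurent polynomials are allowed to have complex coefficients.
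We do not discuss their field of definition.
\end{remark}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Let $A$ be a constant term. By Lemma \ref{centred} and Corollary \ref{variables} it belongs to a centred $P$ in one variable.
Then $W\subset I_A(M)+\bbbc[y]$, so $V\cong V_P$ and (1) holds. At a finite point, the Puiseux expansions of $Q/(xP')$ have exponents $>-1$.
Differentiation does not create a negative integer exponent. This gives (2). The group $G$ acts faithfully on $V$, so by Lemma \ref{reduced} it
acts on the roots of $\bar P(x)=y$. Let $G_0$ be the stabilizer of a root. Its fixed field is $\bbbc(x)$, and $V^{G_0}\ne0$ because $V$ occurs in the
permutation module. This gives (3).

Conversely, assume (1)--(3). Write the fixed field of $G_0$ as $\bbbc(x)$, with the places above infinity at $x=0,\infty$. Then $y=P(x)$ with $P$ centred.
A non-zero $g\in V^{G_0}$ is a rational function of $x$. Evaluating $g$ at the roots defines an equivariant map $\Phi:\bbbc^O\to V$.
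It is surjective by (1), and $\Phi(\one_O)=0$. Hence the $s$-invariant part of $V$ is spanned by $\Phi(\one_{O_+})$.
Now $f_A$ is $s$-invariant. Its component in $W^G$ is a rational function, which is a polynomial by (2). After scaling $g$ we find that
$f_A-\Phi(\one_{O_+})$ is a polynomial.

We claim that $g$ is a finite sum $\sum_j\partial_y^j\big(Q_j/(xP')\big)$ with Laurent polynomials $Q_j$. By (2), the Puiseux expansions of $g$ above finite
values of $y$ have no negative integer exponents. If all exponents exceed $-1$, then $g\,dP$ is regular on $\bbbc^\times$ and the claim holds.
Otherwise let $\nu\le-1$ be the least exponent. The form $g\,dP$ has no residues on $\bbbc^\times$, so partial fractions give
$$g=\frac{Q}{xP'}+\partial_yg_1$$
with $Q$ a Laurent polynomial and $g_1\in\bbbc(x)$. Then $g_1$ has no negative integer exponents either, and its exponents are at least $\nu+1$.
The claim follows by induction.

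So $\Phi(\one_{O_+})=I_{A'}(\delta)$ for a sequence $A'$ belonging to $P$. Then $f_A-f_{A'}$ is a polynomial vanishing at infinity, and $A=A'$.
\end{proof}

\section{Belyi maps}
We call $A$ {\it hypergeometric} if $A(n+1)/A(n)$ is, for large $n$, a rational function with a finite non-zero limit $\lambda$. Then
\begin{equation}\label{hyper}
A(n)=r(n)\,\lambda^n\,w(n),\qquad w(n)=\prod_{i=1}^m\frac{(\alpha_i)_n}{(\beta_i)_n}
\end{equation}
for large $n$. Here $r$ is a rational function, the parameters have real parts in $(0,1]$, and $\alpha_i\ne\beta_j$ for all $i,j$.
The {\it height} of $A$ is the number of $j$ with $\beta_j=1$.

A {\it factorial ratio} is a sequence $\prod(k_in)!/\prod(l_jn)!$, where the $k_i,l_j$ are positive integers with $\sum k_i=\sum l_j$.
By Gauss's multiplication formula it has the form (\ref{hyper}) with $r=1$, and its parameters are determined by
\begin{equation}\label{cyclotomic}
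\frac{\prod(X-e^{2\pi i\alpha_i})}{\prod(X-e^{2\pi i\beta_j})}=\frac{\prod(X^{k_i}-1)}{\prod(X^{l_j}-1)}.
\end{equation}
When there are $h\ge0$ more factorials below than above, its height is $h$.

Put $z=\lambda/y$ and $\theta=z\,d/dz$. Let $\cH$ be the solution space of
$$L=\prod(\theta+\beta_j-1)-z\prod(\theta+\alpha_i).$$
We recall from \cite[\S\S2--3]{BH} that for $m\ge1$ the module $\cH$ is irreducible, and that its only singularities are $z=0,1,\infty$.
The local monodromy at $z=\infty$ has eigenvalues $e^{2\pi i\alpha_i}$. The one at $z=0$ has eigenvalues $e^{-2\pi i\beta_j}$, with one Jordan block for each
distinct eigenvalue. The one at $z=1$ is a {\it pseudo-reflection}: it differs from the identity by a map of rank one.

\begin{theorem}\label{factorial}
Let $A$ be hypergeometric of height $h$, with $f_A$ not rational. Suppose that $A$ is a finite sum of constant terms.
Then $h\ge1$, and $\cH\cong V_P$ for a centred $P$ in exactly $h$ variables. Moreover $w(n)$ is an exponential times a factorial ratio.
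\end{theorem}

\begin{proof}
Let $F=\sum w(n)z^n$. Since $LF$ is a constant, each composition factor of $\cR F$ is $\cH$ or trivial. Write $r=r_1/r_2$ with polynomials $r_1,r_2$.
Then $r_2(\theta)(yf_A)-r_1(\theta)F$ is a polynomial in $z$. The solutions of $r_2(\theta)$ are combinations of functions $z^c(\log z)^k$.
So each composition factor of $\cR f_A$ is isomorphic to $\cH$ or to some $\bbbc z^c$.

By Theorem \ref{main} and Remark \ref{drop}, one of these factors is $V_P$, with $P$ centred in $d\ge1$ variables. This module is non-trivial and has a non-zero
$s$-invariant vector, so it is not of the form $\bbbc z^c$. Thus $V_P\cong\cH$. Comparing Jordan blocks with eigenvalue $1$ gives $d=h$.

By Proposition \ref{rational} and the monodromy theorem, the numerator and the denominator on the left of (\ref{cyclotomic}) are products of cyclotomic polynomials.
So their quotient can be written as on the right of (\ref{cyclotomic}).
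\end{proof}

For height one it remains to study polynomials in one variable. The polynomial in (\ref{binomial}) has one critical point apart from its zero.
The one in (\ref{catalan}) has two, which are exchanged by $x\mapsto1/x$ and so have the same critical value. This is the coincidence that appears in \cite[\S4]{BF}.
We now show that a higher degree gives nothing new.

\begin{theorem}\label{belyi}
Let $P$ be centred and reduced, in one variable. Suppose that the local monodromy of $V_P$ is a pseudo-reflection at some $\lambda\ne0$, and is trivial at all points of
$\bbbc\setminus\{0,\lambda\}$. Then, after scaling $x$, the polynomial $P$ is a constant multiple of
$$\frac{(1+x)^{a+b}}{x^b}\qquad\text{or}\qquad\frac{(1-x)^{2a}(1+x)^{2b}}{x^{a+b}}$$
for some positive integers $a,b$.
\end{theorem}

\begin{proof}
By Lemma \ref{reduced} the map $P$ is unramified outside $0,\lambda,\infty$, so it is a Belyi map. Its monodromy group is generated by $s$ and a loop $t$ around $\lambda$,
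chosen so that $st^{-1}$ is a loop around $0$.

We first determine the shape of $t$. By transitivity $tO_+\ne O_+$. So the line $(t-1)M$ is spanned by the real vector $v=\one_{O_+}-\one_{tO_+}$.
On this line $t$ acts by a real root of unity other than $1$, hence by $-1$. Thus $t^2$ is trivial on $M$, and therefore on $O$.
A point moved by $t$ is separated from its image by some block $B$. It lies in the support of $\one_B-\one_{tB}$, which is a multiple of $v$. It follows that
$$t=(p_1\,q_1)\cdots(p_\tau\,q_\tau),\qquad p_i\in O_+,\quad q_i\in O_-,$$
and that $v$ is $1$ at the $p_i$, is $-1$ at the $q_i$, and is $0$ elsewhere. Call the points $p_i,q_i$ {\it marked}.

By the Riemann--Hurwitz formula $st$ has exactly $\tau$ cycles. Starting from $p_i$, the permutation $st$ runs along $O_-$ from $q_i$ to the next marked point $q_j$.
It then runs along $O_+$ from $p_j$ to the next marked point. Every cycle contains some $p_i$, hence exactly one, so that last point is $p_i$ again.
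We can therefore number the transpositions modulo $\tau$ in such a way that consecutive marked points are related by
$$q_{i+1}=s^{b_i}q_i,\qquad p_i=s^{a_i}p_{i+1},\qquad a_i,b_i\ge1.$$
The cycle lengths $m_i=a_i+b_i$ are the multiplicities of the $\tau$ zeros of $P$.

Next we use that $t-1$ has rank one on $M$. For $\xi\in M$ the vector $(1-t)\xi$ is a multiple of $v$, so $\xi(p_i)-\xi(q_i)$ does not depend on $i$.
Define the power series
$$X_i=\sum_{k\ge0}v(s^kp_i)u^k,\qquad Y_i=-\sum_{k\ge0}v(s^kq_i)u^k.$$
Taking $\xi=v\circ s^k$ we see that $E=X_i+Y_i$ does not depend on $i$. We also have
$$X_{i+1}=1+u^{a_i}X_i,\qquad Y_i=1+u^{b_i}Y_{i+1}.$$
Solving these linear equations gives
$$X_i=(E-1)\frac{1-u^{b_i}}{1-u^{m_i}},\qquad Y_{i+1}=(E-1)\frac{1-u^{a_i}}{1-u^{m_i}},$$
and hence
\begin{equation}\label{key}
\frac{1-u^{b_{i+1}}}{1-u^{m_{i+1}}}+\frac{1-u^{a_i}}{1-u^{m_i}}=\frac{E}{E-1}\qquad\text{for all }i.
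\end{equation}
The coefficients of $E$ are periodic, non-negative and not all zero, so $E\to\infty$ as $u\uparrow1$. In the limit (\ref{key}) becomes
$b_{i+1}/m_{i+1}=b_i/m_i$. So the ratio $a_i/b_i$ is constant.

The least positive exponent in $E=X_{i+1}+Y_{i+1}$ is $\min(a_i,b_{i+1})$. This number is therefore independent of $i$, and it is the minimum of all $a_j$ and $b_j$.
If $a_i/b_i<1$, then no $b_j$ attains the minimum. So all $a_i$ are equal, and then so are all $b_i$. The case $a_i/b_i>1$ is symmetric.
If $a_i=b_i$, then the left hand side of (\ref{key}) is $1/(1+u^{a_{i+1}})+1/(1+u^{a_i})$, and we get $a_{i+1}=a_{i-1}$.

Suppose that the sequence $(a_i,b_i)$ has period $\ell$. Then the rule $s^kp_i\mapsto s^kp_{i+\ell}$, $s^kq_i\mapsto s^kq_{i+\ell}$ defines a permutation of $O$. It commutes with $s,t$ and
preserves $O_+$, so it preserves every block. Since $P$ is reduced, it is the identity, and $\tau$ divides $\ell$. Two cases remain.

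If $\tau=1$, then $P$ has a single zero and is of the first type. Otherwise $\tau=2$, $a_i=b_i$ and $a_1\ne a_2$. In this case the exchange $s^kq_1\leftrightarrow s^kp_2$
commutes with $s$ and $t$. It defines an automorphism of the covering $P$ which interchanges the poles, so it has the form $x\mapsto\kappa/x$. It fixes both zeros, because their
multiplicities $2a_1,2a_2$ differ. So the zeros are $\pm\sqrt\kappa$. Both poles have order $a_1+a_2$, and $P$ is of the second type.
\end{proof}

\begin{corollary}\label{heightone}
Let $A$ be hypergeometric of height one, with $f_A$ not rational. If $A$ is a finite sum of constant terms, then for large $n$ it is a rational function times an
exponential times one of the sequences (\ref{binomial}), (\ref{catalan}).

A factorial ratio of height one is a constant term if and only if it is one of the sequences (\ref{binomial}), (\ref{catalan}). The same holds with
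``finite sum of constant terms'' in place of ``constant term''.
\end{corollary}

\begin{proof}
By Theorem \ref{factorial} we have $\cH\cong V_P$ with $P$ in one variable, and by Lemma \ref{reduced} we may take $P$ reduced. Theorem \ref{belyi} shows that $\ct(P^n)$ is an
exponential times (\ref{binomial}) or (\ref{catalan}). So $V_P$ is also the module $\cH$ attached to that sequence. The local monodromies determine the parameters $\alpha_i,\beta_j$.
Hence the two sequences have the same $w(n)$, which proves the first statement.

A factorial ratio of height one grows like $\lambda^nn^{-1/2}$, so its series is not rational. By (\ref{cyclotomic}) the parameters determine the $k_i,l_j$ up to cancellation.
This proves the second statement.
\end{proof}

\section{Sample sequences}
By Bober's theorem \cite{Bo}, the integral factorial ratios of height one are, up to replacing $n$ by a multiple, the members of three infinite families and $52$ sporadic sequences.
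Two of the families are (\ref{binomial}) and (\ref{catalan}). We start with the remaining cases.

\subsection*{The third family}
For $a>b\ge1$ consider
$$\frac{(2an)!\,(bn)!}{(an)!\,(2bn)!\,((a-b)n)!}.$$
For $a=2b$ this is a binomial coefficient. Otherwise no factorials cancel, and comparison with (\ref{catalan}) leaves only $2a=3b$.
So the sequence is a constant term exactly when $a/b$ is $2$ or $3/2$. The choice $(a,b)=(4,1)$ gives (\ref{test}), which is therefore not a finite sum of constant terms.

The choice $(a,b)=(3,1)$ gives $1,30,2310,\ldots$, which is not a constant term either. Its product with $\binom{2n}{n}$ is the multinomial coefficient
$(6n)!/((3n)!\,(2n)!\,n!)$, which is one. So the answer in height two cannot be read off from the factors.

\subsection*{The sporadic ratios}
None of the $52$ sporadic sequences is a finite sum of constant terms. Among them are
$$\frac{(12n)!\,n!}{(6n)!\,(4n)!\,(3n)!}\qquad\text{and}\qquad\frac{(30n)!\,n!}{(15n)!\,(10n)!\,(6n)!}.$$

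\subsection*{Gessel's numbers}
The sequence
$$16^n\frac{(5/6)_n(1/2)_n}{(5/3)_n(2)_n}$$
has $\alpha=(1/2,5/6)$ and $\beta=(2/3,1)$. These are not the parameters of a factorial ratio. By Theorem \ref{factorial} it is not a finite sum of constant terms.

\subsection*{Square roots}
Let $\sum A(n)z^n=q(z)^{-1/2}$, where $q$ is a non-constant squarefree polynomial with $q(0)=1$. In Theorem \ref{algebraic} the group $G$ has order $2$ and $G_0$ must be trivial.
We find that $A$ is a constant term if and only if $\deg q\le2$. For instance $\sum_k\binom{n-k}{k}^2$, which has $q=1-2z-z^2-2z^3+z^4$, is not a constant term.

\subsection*{Sums of powers of binomial coefficients}
For $d\ge1$ we have
$$\sum_{k=0}^n\binom nk^{d+1}=\ct\left((1+x_1)\cdots(1+x_d)\Big(1+\frac1{x_1\cdots x_d}\Big)\right)^n,$$
and this Laurent polynomial is centred. By Corollary \ref{variables}, every centred polynomial to which the sequence belongs has exactly $d$ variables.

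\end{document}
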